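\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\allowdisplaybreaks

\begin{document}

\title[The maximality principle for L\'evy processes]{Optimal draw-down stopping and the maximality principle for L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the optimal stopping problem for the running supremum of an arbitrary L\'evy process, with a general reward, running cost and discount rate. The value function is an integral, over the levels of the supremum, of exit probabilities with a constant boundary. The optimal stopping set is the largest one for which the total intensity of the excursions that leave it and reach the supremum is dominated by the cost of waiting. This extends Peskir's maximality principle to jumps of both signs. As applications, we obtain the boundary equation for spectrally negative and for stable processes, the Russian option for every L\'evy process, and the best constant in the Dubins--Schwarz inequality for stable processes.
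\end{abstract}

\maketitle

\section{Introduction}

The optimal stopping problem for the running supremum asks when to give up waiting for a new record, given that waiting is costly. It underlies the sharp maximal inequalities of Dubins and Schwarz (1988) and Dubins et al.\ (1993), the Russian option of Shepp and Shiryaev (1993), and the lookback options of Pedersen (2000) and Guo and Shepp (2001). In each case one stops at a general draw-down time, that is, when the process falls to a level $\xi(S)$ determined by its supremum $S$.

For diffusions the problem was settled by the maximality principle of Peskir (1998); see Ob\l\'oj (2007) for general rewards. The optimal function $\xi$ is the maximal solution of a first order differential equation that stays below the diagonal, and the value is finite exactly when such a solution exists.

Much less is known in the presence of jumps. For spectrally negative L\'evy processes, Avram et al.\ (2004) solved the Russian option. Ott (2013) and Kyprianou and Ott (2014) solved capped Russian and lookback problems and related their solutions to Peskir's principle. Egami and Oryu (2015) optimized over draw-down rules by excursion theory. Upward jumps have been treated for special jump laws and exponential rewards, as in Asmussen et al.\ (2004) and Gapeev (2007). To our knowledge, it has remained open whether there is a maximality principle for L\'evy processes in general, and what should replace the differential equation. The difficulty is that an upward jump overshoots the supremum, so that the boundary at one level interacts with the boundary at every higher level.

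Our approach resembles the method by which Wang and Zhou (2019), following Li et al.\ (2019), treat draw-down Parisian ruin. As long as the supremum stays at $y$, the process only sees the constant boundary $\xi(y)$. The relevant excursion rate can therefore be read off an exit identity with a constant boundary, and then integrated over $y$. Their integration relies on the absence of upward jumps. We show that, for an optimal boundary, a decomposition over levels holds whatever the jumps are. The rate to be integrated is that of the excursions which leave the stopping set and exceed $y$. We call it the flux.

More precisely, for every L\'evy process we express the value function through constant-boundary exit probabilities. We prove that the optimal stopping set is the largest one whose total flux is dominated by the cost of waiting, and that the two are equal off the diagonal. The optimal rule is a draw-down time if the cost is non-increasing or if there are no upward jumps. It need not be one otherwise, and our results cover that case too. Without upward jumps the flux is a point mass, and the balance between flux and cost becomes a differential equation of Peskir's type.

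Two ingredients are borrowed. The flux is the equilibrium measure of a condenser; see Chung and Getoor (1977). Bounding a function of the supremum by one inequality for each level is familiar from martingale theory; see Brown et al.\ (2001).

Section 2 states the problem and collects facts on optimal stopping. Section 3 introduces the flux and computes it. The main results are proved in Section 4 and applied in Section 5.

\section{Preliminaries on L\'evy processes and the optimal stopping problem}

Let $X$ be a non-constant L\'evy process with laws $\PP_x$, augmented natural filtration, L\'evy measure $\Pi$ and generator $\LL$. Write $\hat\LL$ for the generator of $-X$. For a bounded Borel function $f$, we regard $\LL f$ as the distribution
\[
\langle \LL f,\varphi\rangle:=\int f(x)\,\hat\LL\varphi(x)\,\dd x,\quad \varphi\in C_c^\infty(\R).
\]
This makes sense because $\hat\LL\varphi$ is integrable. Put $\bar X_t:=\sup_{r\le t}X_r$ and, for $s\ge x$, $S_t:=s\vee\bar X_t$.

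Fix a discount rate $q\ge0$, a continuous cost $c:\R\to[0,\infty)$ and a continuous non-decreasing reward $F:\R\to\R$. We assume $F\ge0$ if $q>0$. For $x\le s$ define
\begin{equation}\label{problem}
V(x,s):=\sup_\tau\E_x\Big(\e^{-q\tau}F(S_\tau)-\int_0^\tau\e^{-qr}c(X_r)\,\dd r\Big)\in[F(s),\infty],
\end{equation}
where $\tau$ runs over the finite stopping times with finite expected cost.

A \emph{boundary} is a lower semicontinuous function $\gamma:\R\to(-\infty,\infty]$ with $\gamma(x)\ge x$. It defines closed sets, increasing in $y$, and a stopping time:
\[
A_y:=\{x:\gamma(x)\le y\}\subset(-\infty,y],\qquad \tau_\gamma:=\inf\{t\ge0:S_t\ge\gamma(X_t)\}.
\]
If $\gamma$ is non-decreasing, then $A_y=(-\infty,\xi(y)]$ for a non-decreasing right-continuous $\xi$ with $-\infty\le\xi(y)\le y$. In that case $\tau_\gamma$ is the draw-down time $\inf\{t:X_t\le\xi(S_t)\}$. We call $\xi$ the draw-down function of $\gamma$ and write $\bar\xi(y):=y-\xi(y)$.

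Our objects of interest are the following.
\begin{itemize}
\item[(\textbf{i})] The value function $V$, and the question of when it is finite.
\item[(\textbf{ii})] The optimal boundary $\gamma_*(x):=\inf\{s\ge x:V(x,s)=F(s)\}$.
\item[(\textbf{iii})] The optimality of $\tau_{\gamma_*}$.
\end{itemize}

We reach them through truncated problems. For an integer $N\ge1$ put $F_N:=F(\cdot\wedge N)$ and $\eta_N:=\inf\{t\ge0:|X_t|\ge N\}$, which has finite mean. Let $V_N$ be the value \eqref{problem} with reward $F_N$ and the restriction $\tau\le\eta_N$. Put $\gamma_N(x):=\inf\{s\ge x:V_N(x,s)=F_N(s)\}$.

\begin{prop}\label{p:trunc}
\emph{(a)} $V_N$ and $V$ are lower semicontinuous, and $V_N\uparrow V$. The functions $\gamma_N$ and $\gamma_*$ are boundaries, and $\gamma_N\uparrow\gamma_*$. Moreover, $V(x,s)=F(s)$ if and only if $s\ge\gamma_*(x)$, and likewise for $V_N$.

\emph{(b)} The time $\tau_{\gamma_N}\le\eta_N$ is optimal for $V_N$. For each stopping time $\sigma\le\eta_N$,
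\begin{equation}\label{dpp}
V_N(x,s)\ge\E_x\Big(\e^{-q\sigma}V_N(X_\sigma,S_\sigma)-\int_0^\sigma\e^{-qr}c(X_r)\,\dd r\Big),
\end{equation}
with equality if $\sigma\le\tau_{\gamma_N}$.
\end{prop}

\begin{proof}
Put $u_N:=V_N-F_N\ge0$. It vanishes if $|x|\ge N$ or $s\ge N$. Let $|x|<N$ and $\tau\le\eta_N$, and let $\tau_k$ be the minimum of $\tau$ and the exit time from $(-N+1/k,N-1/k)$. By quasi-left-continuity and dominated convergence, the payoff of $\tau_k$ tends to that of $\tau$. Viewed as a functional of the increments of $X$, the time $\tau_k$ is allowed for all starting points within $1/k$ of $x$, and its payoff is continuous in the initial state. Hence $u_N$ is lower semicontinuous.

The functions $u_N$ increase with $N$. Applying Fatou's lemma to the reward at $\tau\wedge\eta_N$ shows that their limit is $V-F$. For fixed $\tau$, the quantity $\e^{-q\tau}F_N(s\vee\bar X_\tau)-F_N(s)$ is non-increasing in $s$, and hence so is $u_N$. Part (a) follows.

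For (b) we use Theorem 2.4 and Corollary 2.9 of Peskir and Shiryaev (2006). They concern a right-continuous, quasi-left-continuous strong Markov process with a continuous gain function whose supremum in absolute value along the path is integrable. If the value function is lower semicontinuous and the entrance time into the set where value equals gain is finite, then that time is optimal. The value process is then a supermartingale, and a martingale up to that time. Apply this to $(t,X_t,S_t,\int_0^t\e^{-qr}c(X_r)\dd r)$ stopped at $\eta_N$.
\end{proof}

\section{Excursions away from a fixed set and their flux}

In this section the level $y\in\R$ and a closed set $A\subset(-\infty,y]$ are fixed. Let $T_A:=\inf\{t\ge0:X_t\in A\}$ and
\begin{equation}\label{pdef}
p(x)=p_{y,A}(x):=1-\E_x\big(\e^{-qT_A};\,\bar X_{T_A}\le y\big),
\end{equation}
where $\e^{-q\infty}:=1$ if $q=0$. Thus $p=0$ on $A$ and $p=1$ on $(y,\infty)$. Let $e_q$ be an independent exponential time of rate $q$, with $e_0:=\infty$. Then $p(x)=\PP_x(H)$ for the event
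\[
H:=\{\bar X_{T_A}>y\}\cup\{e_q<T_A\}.
\]
Define the distribution
\[
\Lambda=\Lambda_{y,A}:=(\LL-q)p+q\one_{A^c}.
\]

For $t,\delta>0$ let $\sigma=\sigma_{t,\delta}:=t\wedge\inf\{r:|X_r-X_0|\ge\delta\}$, and put
\begin{align*}
\Delta(x)&:=\E_x\Big(\e^{-q\sigma}p(X_\sigma)+\int_0^\sigma q\e^{-qr}\one_{\{X_r\notin A\}}\dd r\Big)-p(x),\\
\tilde\Delta(x)&:=\E_x\Big(\e^{-q\sigma}\big(p(X_\sigma)\vee\one_{\{\bar X_\sigma>y\}}\big)+\int_0^\sigma q\e^{-qr}\one_{\{X_r\notin A\text{ or }\bar X_r>y\}}\dd r\Big)-p(x).
\end{align*}
When $q=0$, $\tilde\Delta(x)$ is the probability that $X$ enters $A$ before exceeding $y$, and that the first excursion away from $A$ to exceed $y$ begins by time $\sigma$. Part (b) of the next result is the compensation formula for such excursions.

\begin{prop}\label{p:flux}
\emph{(a)} We have $\tilde\Delta\ge\max(\Delta,0)$. If $x+\delta\le y$, then $\tilde\Delta(x)=\Delta(x)$. If $(x-\delta,x+\delta)\cap A=\emptyset$, then $\Delta(x)\le0$.

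\emph{(b)} For $\varphi\in C_c^\infty$ put $\varphi_\sigma(z):=\E_0\int_0^\sigma\e^{-qr}\varphi(z-X_r)\,\dd r$. Then
\begin{equation}\label{comp}
\int\varphi(x)\Delta(x)\,\dd x=\langle\Lambda,\varphi_\sigma\rangle,
\end{equation}
and $t^{-1}\varphi_\sigma\to\varphi$ in $C_c^\infty$ as $t\downarrow0$.

\emph{(c)} $\Lambda\ge0$ on $(-\infty,y)$, and $\Lambda\le0$ on $\R\setminus A$.
\end{prop}

\begin{proof}
(a) Clearly $\tilde\Delta\ge\Delta$, with equality if $X\le y$ on $[0,\sigma)$. Suppose that $H$ occurs. If $e_q\le\sigma$, then $X_{e_q}\notin A$ or $\bar X_{e_q}>y$. If $e_q>\sigma$, then $\bar X_\sigma>y$, or $H$ occurs for the path and the clock restarted at $\sigma$. The strong Markov property gives $\tilde\Delta\ge0$.

If $\sigma\le T_A$, then $H$ contains $\{e_q<\sigma\}$. It also contains the disjoint event that $e_q>\sigma$ and $H$ occurs for the restarted path and clock. This gives $\Delta\le0$.

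(b) The function $P(z):=\int\varphi(x)p(x+z)\dd x$ is smooth with bounded derivatives, and $(\LL-q)P(z)=\langle(\LL-q)p,\varphi(\cdot-z)\rangle$. Dynkin's formula for $P$ under $\PP_0$ yields \eqref{comp}. The convergence follows from the right-continuity of $X$.

(c) Take $\varphi\ge0$ supported in one of the two open sets, and take $\delta$ small. Divide \eqref{comp} by $t$, let $t\downarrow0$ and use (a).
\end{proof}

If $\Lambda$ is a signed Radon measure, we call its positive part $\mu_{y,A}$ the \emph{flux} from $A$ to $y$. By (c), the flux is carried by $A$, and it agrees with $\Lambda$ on $(-\infty,y)$. If $y\notin A$, the two open sets in (c) cover $\R$, so $\Lambda$ is always a Radon measure. For $A=\emptyset$ the flux is zero.

For half-lines it suffices, by translation, to take $A=(-\infty,0]$ and $y=a\ge0$. We then write $p^a$ and $\mu^a$.

\begin{prop}\label{p:half}
For $a>0$,
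\[
\mu^a(\dd x)=\beta(a)\delta_0(\dd x)+\lambda_a(x)\one_{\{x<0\}}\dd x,\qquad \lambda_a(x):=\int p^a(x+z)\,\Pi(\dd z).
\]
Here $\beta(a)=\langle\Lambda,\chi\rangle-\int_{-\infty}^0\chi\lambda_a\,\dd x$ for any $\chi\in C_c^\infty(-\infty,a)$ with $\chi(0)=1$. For $a=0$, $\Lambda$ is a measure if and only if $X$ has bounded variation. The first formula then holds with $\beta(0)$ equal to the positive part of the drift.
\end{prop}

\begin{proof}
Since $p^a$ vanishes on $(-\infty,0]$, only the jump part of $\LL$ contributes on $(-\infty,0)$, and it gives $\lambda_a$. The remainder of $\mu^a$ is carried by $\{0\}$.

For $a=0$ we have $\Lambda=\LL\one_{(0,\infty)}$. Its density is $\Pi(-x,\infty)$ for $x<0$ and $-\Pi(-\infty,-x)$ for $x>0$. This is locally integrable only if the jumps have bounded variation. In that case the remaining terms are the drift times $\delta_0$, and a multiple of $\delta_0'$ coming from the Gaussian part.
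\end{proof}

The flux is thus determined by the two-sided exit problem. We compute it in two cases.

Suppose first that $X$ is spectrally negative and is not the negative of a subordinator. Let $\psi$ be its Laplace exponent. The scale function $W=W^{(q)}$ vanishes on $(-\infty,0)$ and has Laplace transform $1/(\psi-q)$. Put $Z(x):=1+q\int_0^xW(z)\dd z$. By Theorem 8.1 of Kyprianou (2014),
\begin{equation}\label{pSN}
p^a(x)=1-Z(x)+\frac{Z(a)}{W(a)}W(x),\quad 0<x\le a.
\end{equation}

\begin{cor}\label{c:SN}
For such a process $\mu^a=\beta(a)\delta_0$ with $\beta(a)=Z(a)/W(a)$, for all $a\ge0$. The value $\beta(0)=\infty$ means that $\Lambda$ is not a measure.
\end{cor}

\begin{proof}
The Laplace transform of $W$ gives $(\LL-q)W=\delta_0$, and hence $(\LL-q)Z=-q\one_{(-\infty,0)}$. On $(-\infty,a)$, the distribution $\LL p^a$ depends only on the values of $p^a$ there. So \eqref{pSN} gives the claim for $a>0$. For $a=0$, recall that $1/W(0)$ is the drift in the case of bounded variation, and that $W(0)=0$ otherwise.
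\end{proof}

Next let $X$ be strictly stable with index $\alpha\in(1,2)$ and $\rho:=\PP_0(X_1>0)$, and put $\hat\rho:=1-\rho$. We normalize it by $|\E_0\e^{\mathrm{i}\theta X_1}|=\exp(-|\theta|^\alpha\cos(\pi\alpha(\rho-\frac12)))$. Then
\[
\Pi(z,\infty)=\kappa z^{-\alpha}\quad(z>0),\qquad \kappa:=\Gamma(\alpha)\sin(\pi\alpha\rho)/\pi.
\]
For $q=0$ we have $p^a(x)=p^1(x/a)$, and $p^1$ is the distribution function of the Beta$(\alpha\hat\rho,\alpha\rho)$ law. See Rogozin (1972), and Kyprianou and Pardo (2022).

\begin{cor}\label{c:stable}
Let $q=0$ and $a>0$. If $\alpha\rho<1$, then $\beta(a)=0$ and
\[
\lambda_a(-w)=\kappa\,w^{-\alpha\rho}(a+w)^{-\alpha\hat\rho},\quad w>0.
\]
For all values of $\rho$,
\[
\mu^a(\R)=K_0\,a^{1-\alpha},\qquad K_0:=\frac{\Gamma(\alpha)\Gamma(\alpha-1)}{\Gamma(\alpha\rho)\Gamma(\alpha\hat\rho)}.
\]
\end{cor}

\begin{proof}
By scaling we may take $a=1$. We have $\lambda_1(-w)=\kappa\int_0^1(w+u)^{-\alpha}\dd p^1(u)$. The formula for $\lambda_1$ follows from
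\[
\int_0^1u^{m-1}(1-u)^{n-1}(w+u)^{-m-n}\dd u=B(m,n)\,w^{-n}(1+w)^{-m}.
\]

To find the atom, take $\chi\in C_c^\infty(-1,1)$ with $\chi(0)=1$. We have $p^1(x)\le C(x^+)^{\alpha\hat\rho}$ and $|\hat\LL\chi(u)|\le C(1+|u|)^{-1-\alpha}$. Hence
\[
\langle\Lambda,\chi(\cdot/\epsilon)\rangle=\epsilon^{1-\alpha}\int p^1(\epsilon u)\hat\LL\chi(u)\,\dd u=O(\epsilon^{1-\alpha\rho}).
\]
The left side tends to $\beta(1)$ as $\epsilon\downarrow0$, so $\beta(1)=0$. The total mass is $\kappa B(1-\alpha\rho,\alpha-1)=K_0$.

If $\alpha\rho=1$, then $X$ is spectrally negative with $W(x)=x^{\alpha-1}/\Gamma(\alpha)$, and Corollary \ref{c:SN} gives the same total mass.
\end{proof}

\section{Main results}

For a boundary $\gamma$, let $p_y$, $\Lambda_y$ and $\mu_y$ be the objects of Section 3 for the pair $(y,A_y)$. Note that $p_y(x)$ is non-increasing in $y$. Put
\begin{equation}\label{Vgamma}
V_\gamma(x,s):=F(s)+\int_s^\infty p_y(x)\,\dd F(y),\quad x\le s.
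\end{equation}
A superscript $N$ indicates the boundary $\gamma_N$.

Our first result decomposes the value over the levels of the supremum. It needs no finiteness assumption.

\begin{thm}\label{t:rep}
We have $V=V_{\gamma_*}$.
\end{thm}

\begin{proof}
Let $x\le s<s'\le N$. Let $\tau$ and $\tau'$ be the optimal times of Proposition \ref{p:trunc} for the initial states $(x,s)$ and $(x,s')$. Until $\bar X$ exceeds $s$, the rule $\tau$ only looks for an entrance into $A^N_s$. Hence
\[
\E_x(\e^{-q\tau};\bar X_\tau\le s)=1-p^N_s(x),
\]
and similarly for $\tau'$ and $s'$. For every real $m$,
\[
(F(s')-F(s))\one_{\{m\le s\}}\le F_N(s'\vee m)-F_N(s\vee m)\le(F(s')-F(s))\one_{\{m\le s'\}}.
\]
The cost does not depend on the initial supremum. Using $\tau$ in the problem started from $s'$, and $\tau'$ in the problem started from $s$, we obtain
\begin{align*}
(F(s')-F(s))(1-p^N_s(x))&\le V_N(x,s')-V_N(x,s)\\
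&\le(F(s')-F(s))(1-p^N_{s'}(x)).
\end{align*}
Sum these bounds over a partition of $[s,N]$ and let its mesh tend to zero. Since $F$ is continuous, $y\mapsto p^N_y(x)$ is monotone and $V_N(x,N)=F(N)$, we get
\begin{equation}\label{repN}
V_N(x,s)=F(s)+\int_s^Np^N_y(x)\,\dd F(y).
\end{equation}

The closed sets $A^N_y$ decrease to the set $A_y$ of $\gamma_*$. By quasi-left-continuity, $T_{A^N_y}\uparrow T_{A_y}$ almost surely. Since $X_{T_{A_y}}\le y$ when $T_{A_y}<\infty$, the events $\{\bar X_{T_{A^N_y}}\le y\}$ decrease almost surely to $\{\bar X_{T_{A_y}}\le y\}$. Thus $p^N_y\uparrow p_y$, and monotone convergence in \eqref{repN} finishes the proof.
\end{proof}

It remains to identify $\gamma_*$. Call a boundary $\gamma$ \emph{admissible} if $\Lambda_y$ is a Radon measure for $\dd F$-almost every $y$, and
\begin{equation}\label{adm}
\int_\R\mu_y(B)\,\dd F(y)\le\int_B\big(c(x)+qF(\gamma(x))\big)\dd x\quad\text{for all Borel sets }B.
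\end{equation}
Here $F(\infty):=\sup F$, and the term $qF$ is absent if $q=0$. For $y\le K$ the measure $\mu_y$ is carried by $\{\gamma\le K\}$. Hence \eqref{adm} is equivalent to
\begin{equation}\label{admK}
\int_{-\infty}^K\mu_y\,\dd F(y)\le\big(c+qF(\gamma\wedge K)\big)\dd x\quad\text{for all }K\in\R.
\end{equation}

The next theorem is the maximality principle. A smaller boundary corresponds to a larger stopping set.

\begin{thm}\label{t:max}
The boundary $\gamma_*$ is admissible. If $\gamma$ is any admissible boundary, then $\gamma_*\le\gamma$ Lebesgue-almost everywhere, and for each $s$ we have $V(x,s)\le V_\gamma(x,s)$ for almost every $x\le s$. If $\gamma$ is non-decreasing, both inequalities hold everywhere.
\end{thm}

\begin{proof}
For a distribution $\Lambda$ and $0\le\varphi\in C_c^\infty$, put
\[
\Lambda^+(\varphi):=\sup\{\langle\Lambda,\chi\rangle:\chi\in C_c^\infty,\ 0\le\chi\le\varphi\}.
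\]
Suppose that this is finite for a sequence of functions $\varphi$ whose sets $\{\varphi>0\}$ increase to an open set. Then $\Lambda$ is a Radon measure on that set, and $\Lambda^+$ is its positive part. The supremum may be taken over a countable family, so $y\mapsto\Lambda_y^+(\varphi)$ is measurable.

\emph{Step 1: the truncated boundary.}
Let $0\le\varphi\in C_c^\infty(-N,N)$. Let $\sigma=\sigma_{t,\delta}$, where $\delta$ is smaller than the distance from the support of $\varphi$ to $\pm N$. For $x$ in that support, start from $(x,x)$. By \eqref{repN},
\[
V_N(X_\sigma,S_\sigma)=F(x)+\int_x^N\big(p^N_y(X_\sigma)\vee\one_{\{\bar X_\sigma>y\}}\big)\dd F(y).
\]
For $r<\sigma$ we also have
\[
\int_x^N\one_{\{X_r\notin A^N_y\text{ or }\bar X_r>y\}}\dd F(y)=F(\gamma_N(X_r)\vee\bar X_r)-F(x).
\]
Moreover, $\tilde\Delta^N_y(x)=0$ for $y<x$. Therefore \eqref{dpp} gives
\begin{equation}\label{step1}
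\int_{-\infty}^N\tilde\Delta^N_y(x)\,\dd F(y)\le\E_x\int_0^\sigma\e^{-qr}\Big(c(X_r)+qF(\gamma_N(X_r)\vee\bar X_r)\Big)\dd r.
\end{equation}

Multiply by $\varphi(x)/t$, integrate in $x$ and let $t\downarrow0$. Since $\gamma_N(X_r)\ge X_r$,
\[
0\le F(\gamma_N(X_r)\vee\bar X_r)-F(\gamma_N(X_r))\le F(\bar X_r)-F(X_r).
\]
So the right side of \eqref{step1} contributes $\int\varphi\,(c+qF\circ\gamma_N)\dd x$ in the limit. For $0\le\chi\le\varphi$, Proposition \ref{p:flux} gives
\[
\langle\Lambda^N_y,\chi\rangle=\lim_{t\downarrow0}t^{-1}\int\chi\,\Delta^N_y\,\dd x\le\liminf_{t\downarrow0}t^{-1}\int\varphi\,\tilde\Delta^N_y\,\dd x.
\]
As $\tilde\Delta^N_y\ge0$, Fatou's lemma yields
\[
\int_{-\infty}^N(\Lambda^N_y)^+(\varphi)\,\dd F(y)\le\int\varphi\,(c+qF\circ\gamma_N)\,\dd x.
\]
Hence $\Lambda^N_y$ is a Radon measure on $(-N,N)$ for $\dd F$-almost every $y\le N$. For $y\le K\le N$ its positive part is carried by $\{\gamma_N\le K\}$. It follows that
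\begin{equation}\label{step1K}
\int_{-\infty}^K(\Lambda^N_y)^+(\varphi)\,\dd F(y)\le\int\varphi\,\big(c+qF(\gamma_N\wedge K)\big)\dd x.
\end{equation}

\emph{Step 2: admissibility of $\gamma_*$.}
Since $p^N_y\uparrow p_y$ and $A^N_y\downarrow A_y$, we have $\Lambda^N_y\to\Lambda_y$ as distributions. Thus $\Lambda_y^+(\varphi)\le\liminf_N(\Lambda^N_y)^+(\varphi)$. By Fatou's lemma, \eqref{step1K} holds with $\Lambda_y$ and $\gamma_*$ in place of $\Lambda^N_y$ and $\gamma_N$. Its right side is finite. So $\Lambda_y$ is a Radon measure for $\dd F$-almost every $y$, and \eqref{admK} holds.

\emph{Step 3: comparison.}
Let $\gamma$ be admissible, and let $x\le s<N$. Take a smooth probability density $j$ with compact support in $(0,1)$, and put
\[
Jf(z):=\int f(z+\epsilon u)j(u)\,\dd u.
\]
The operator $J$ extends to distributions, preserves positivity and commutes with $\LL$. The function $Jp_y$ is smooth with bounded derivatives, and it equals $1$ on $[y,\infty)$.

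Let $\tau_y^+:=\inf\{t:X_t>y\}$ and $Y_t:=\e^{-qt}Jp_y(X_{t\wedge\tau_y^+})$. Before $\tau_y^+$, the drift of $Y$ is $\e^{-qt}(J\Lambda_y-qJ\one_{A_y^c})(X_t)$. Afterwards it is $-q\e^{-qt}$. For $\dd F$-almost every $y$, both are at most $\e^{-qt}(J\mu_y-qJ\one_{A_y^c})(X_t)$. Since $Y_\tau\ge\e^{-q\tau}\one_{\{\bar X_\tau>y\}}$, Dynkin's formula gives, for $\tau\le\eta_N$,
\[
\E_x(\e^{-q\tau};\bar X_\tau>y)\le Jp_y(x)+\E_x\int_0^\tau\e^{-qr}\big(J\mu_y-qJ\one_{A_y^c}\big)(X_r)\,\dd r.
\]

Now integrate over $y\in(s,N)$ with respect to $\dd F$. We have
\[
\int_s^N\one_{A_y^c}\,\dd F(y)=(F(\gamma\wedge N)-F(s))^+.
\]
By \eqref{admK}, it follows that
\[
\int_s^N\big(J\mu_y-qJ\one_{A_y^c}\big)\dd F(y)\le Jc+qF(s).
\]
Using also $\e^{-q\tau}=1-\int_0^\tau q\e^{-qr}\dd r$, we obtain
\[
\E_x\big(\e^{-q\tau}F_N(S_\tau)\big)\le F(s)+\int_s^NJp_y(x)\,\dd F(y)+\E_x\int_0^\tau\e^{-qr}Jc(X_r)\,\dd r.
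\]
As $\epsilon\downarrow0$, $Jc\to c$ uniformly on $[-N,N]$. Hence $V_N(x,s)\le V_\gamma(x,s)$ at each Lebesgue point $x$ of the bounded function $\int_s^Np_y\,\dd F(y)$. Letting $N\to\infty$ gives $V(x,s)\le V_\gamma(x,s)$ for almost every $x\le s$.

If $s\ge\gamma(x)$, then $p_y(x)=0$ for all $y\ge s$, and so $V_\gamma(x,s)=F(s)$. Taking $s$ rational shows that $\gamma_*\le\gamma$ almost everywhere.

Finally, if $\gamma$ is non-decreasing, then so is $V_\gamma(\cdot,s)$. Approach $x$ from the left through points where the inequalities hold, and use the lower semicontinuity of $V$ and $\gamma_*$. This gives both inequalities at $x$.
\end{proof}

We now turn to the equation satisfied by $\gamma_*$, and to the optimality of $\tau_{\gamma_*}$.

\begin{thm}\label{t:eq}
\emph{(a)} Suppose that $V$ is finite and that $qF\circ\gamma_*$ is locally bounded. Then $\gamma_*$ satisfies \eqref{adm} with equality for every Borel set $B\subset\{x:\gamma_*(x)>x\}$.

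\emph{(b)} Suppose that, from the initial state $(x,s)$, the time $\tau_{\gamma_*}$ is almost surely finite and $\E_x\sup_{t\le\tau_{\gamma_*}}\e^{-qt}F(S_t)<\infty$. Then $\tau_{\gamma_*}$ is optimal in \eqref{problem}.
\end{thm}

\begin{proof}
(a) Let $\gamma_*(x_0)>x_0$. Choose $s$ and $\delta$ such that
\[
I:=[x_0-2\delta,x_0+2\delta]\subset(-\infty,s)\setminus A_s.
\]
By compactness, $I\cap A^N_s=\emptyset$ for large $N$. For $|x-x_0|<\delta$ and $\sigma=\sigma_{1,\delta}$, we therefore have equality in \eqref{dpp}. By monotone convergence, the same equality holds for $V$. Insert Theorem \ref{t:rep} and subtract the finite number $V(x,s)$. Since $\gamma_*>s$ on $I$, this gives
\[
\int_s^\infty\Delta_y(x)\,\dd F(y)=\E_x\int_0^\sigma\e^{-qr}(c+qF\circ\gamma_*)(X_r)\,\dd r,
\]
where $\Delta_y(x)=\tilde\Delta_y(x)\ge0$.

Integrate against a test function $\varphi\ge0$ supported in $(x_0-\delta,x_0+\delta)$, with $\varphi(x_0)>0$. On $I$ we have $\mu_y=\Lambda_y$ for $y\ge s$, and $\mu_y=0$ for $y<s$. So \eqref{comp} yields
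\[
\int_\R\langle\mu_y,\varphi_\sigma\rangle\,\dd F(y)=\int\varphi_\sigma\,(c+qF\circ\gamma_*)\,\dd x<\infty.
\]
In view of \eqref{adm}, the two measures coincide on $\{\varphi_\sigma>0\}$. This set is a neighbourhood of $x_0$.

(b) The closed sets $\{(x,s):s\ge\gamma_N(x)\}$ decrease to $\{(x,s):s\ge\gamma_*(x)\}$. By quasi-left-continuity, $\tau_{\gamma_N}\uparrow\tau_{\gamma_*}$ and $S_{\tau_{\gamma_N}}\to S_{\tau_{\gamma_*}}$ almost surely. The expected rewards converge by domination. The expected costs converge monotonically, and their limit is finite because $V_N\ge F(s)$ for $N\ge s$. Since $V_N\uparrow V$, the claim follows.
\end{proof}

For draw-down rules the principle takes the following form.

\begin{cor}\label{c:dd}
Suppose that $c$ is non-increasing, or that $X$ has no upward jumps. Then $\gamma_*$ is non-decreasing. Its draw-down function $\xi_*$ is the pointwise largest draw-down function $\xi$ such that
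\begin{equation}\label{ddeq}
\int_{\{\xi>-\infty\}}\mu^{\bar\xi(y)}\big(B-\xi(y)\big)\,\dd F(y)\le\int_B\big(c(x)+qF(\gamma(x))\big)\dd x
\end{equation}
for all Borel sets $B$. Here $\gamma(x)=\inf\{y:\xi(y)\ge x\}$, and the levels $y$ at which the flux is undefined must form a $\dd F$-null set.

The value $V$ is finite if and only if $V_\gamma$ is finite for one such $\xi$. In that case $\xi_*$ satisfies \eqref{ddeq} with equality on $\{x:\gamma_*(x)>x\}$.
\end{cor}

\begin{proof}
If $c$ is non-increasing, raising the starting point raises the reward and lowers the cost of any rule based on the increments. So $V(\cdot,s)$ is non-decreasing, and $A_s$ is a half-line or empty.

Suppose instead that there are no upward jumps. Let $x'<x$ with $x\in A_s\subset A^N_s$ and $N>s$. From $(x',s)$, the process cannot pass $x$ without hitting it, so it is stopped by $\tau_{\gamma_N}$ before it exceeds $s$. Thus $V_N(x',s)=F(s)$ for all such $N$, and $x'\in A_s$.

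It remains to check that $F\circ\gamma_*$ is locally bounded when $q>0$ and $V$ is finite. This function is monotone, so the claim can only fail if $\gamma_*(x)=\infty=F(\infty)$ for some $x$. But then
\[
p_y(x+1)\ge\PP_0\Big(\inf_{t\le e_q}X_t>-1\Big)>0\quad\text{for all }y,
\]
and $V$ is infinite by Theorem \ref{t:rep}. Now apply Theorems \ref{t:rep}--\ref{t:eq}.
\end{proof}

\begin{rem}
Without either hypothesis, the optimal rule need not be a draw-down time. Let $X$ be a unit rate Poisson process with first jump time $T_1$. Take $q=0$, $F(s)=s^+\wedge1$, $c(-1/2)=1/4$ and $c(-1/4)=2$. From $(-1/2,0)$, stopping at $T_1$ earns $1/4$. From $(-1/4,0)$, any $\tau$ earns at most $\PP(T_1\le\tau)-2\E(\tau\wedge T_1)\le0$. So $A_0$ contains $-1/4$ but not $-1/2$.
\end{rem}

\begin{rem}
The solution is as explicit as the two-sided exit probability $p^a$, which has no closed form for a general L\'evy process. When there are upward jumps, we make no claim about the smoothness of $\xi_*$.
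\end{rem}

\section{Application of the maximality principle to spectrally negative processes, Russian options and maximal inequalities}

For spectrally negative processes, \eqref{ddeq} becomes a differential inequality. The next result gives the principle for general rewards and costs. The closest earlier results, by Ott (2013) and Kyprianou and Ott (2014), concern particular rewards.

\begin{cor}\label{c:ode}
Let $X$ be as in Corollary \ref{c:SN}, and suppose that $c(x)+qF(s)>0$ for all $x$ and $s$. Let $\Xi$ be the set of continuous draw-down functions $\xi:\R\to[-\infty,\infty)$ with $\xi(\infty)=\infty$ and
\begin{equation}\label{ode}
\big(c(\xi(s))+qF(s)\big)\,\dd\xi(s)\ge\frac{Z(\bar\xi(s))}{W(\bar\xi(s))}\,\dd F(s)\quad\text{on }\{\xi>-\infty\}.
\end{equation}
Then $V$ is finite if and only if $\Xi\ne\emptyset$. In that case $\xi_*$ is the largest element of $\Xi$, and it satisfies \eqref{ode} with equality on $\{s:-\infty<\xi_*(s)<s\}$. Whenever $\xi_*(s)>-\infty$,
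\begin{equation}\label{valSN}
V(x,s)=F(s)Z(x-\xi_*(s))+\int_{\xi_*(s)}^xW(x-z)c(z)\,\dd z.
\end{equation}
\end{cor}

\begin{proof}
By Corollary \ref{c:SN}, the left side of \eqref{ddeq} is the image under $\xi$ of the measure on the right of \eqref{ode}. If $\xi$ is continuous and $\xi(\infty)=\infty$, the right side of \eqref{ddeq} is the image of the measure on the left of \eqref{ode}. The latter image has no atoms, and $\xi$ is injective outside its intervals of constancy. Hence \eqref{ddeq} and \eqref{ode} are equivalent for such $\xi$, and so are the corresponding equalities. If $\xi\in\Xi$, then $\gamma$ is finite, so $V\le V_\gamma<\infty$.

Conversely, let $V$ be finite. If $\xi_*$ had a jump or were bounded above, its range would omit an open interval on which $\gamma_*(x)>x$. That interval would carry no flux but a positive cost, contradicting Corollary \ref{c:dd}. Thus $\xi_*\in\Xi$.

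Formula \eqref{valSN} is trivial for $x\le\xi_*(s)$. For $x>\xi_*(s)$, insert \eqref{pSN} into \eqref{Vgamma}. The integral runs over $y\in(s,\gamma_*(x))$, where $\xi_*(y)<x<y$, so equality holds in \eqref{ode}. Therefore
\begin{align*}
V(x,s)=F(s)&+\int_s^{\gamma_*(x)}\big(1-Z(x-\xi_*(y))\big)\dd F(y)\\
&+\int_s^{\gamma_*(x)}W(x-\xi_*(y))\big(c(\xi_*(y))+qF(y)\big)\dd\xi_*(y).
\end{align*}
Since $qW=Z'$, integration by parts gives \eqref{valSN}.
\end{proof}

\begin{rem}
For standard Brownian motion with $q=0$ and $F(s)=s$, equality in \eqref{ode} is Peskir's equation $\xi'=1/(2c(\xi)(s-\xi))$.

More generally, let $q=0$ and suppose that $-\infty<\xi_*(w)<w$ for $w\ge s$. The draw-down exit identity of Li et al.\ (2019) gives
\[
\PP_x(S_{\tau_{\gamma_*}}>y)\le\exp\Big(-\int_s^y\frac{W'(\bar\xi_*(w))}{W(\bar\xi_*(w))}\,\dd w\Big),\quad y>s.
\]
So $\tau_{\gamma_*}$ is optimal if it is finite and this bound is $\dd F$-integrable.
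\end{rem}

For stable processes with upward jumps, the differential equation is replaced by an explicit integral equation.

\begin{cor}
Let $X$ be stable as in Section 3, with $\alpha\rho<1$. Let $q=0$ and let $c$ be non-increasing. Then $\xi_*$ is the largest draw-down function such that
\[
\frac{\Gamma(\alpha)\sin(\pi\alpha\rho)}{\pi}\int_{\{y:\,\xi(y)>x\}}\frac{\dd F(y)}{(\xi(y)-x)^{\alpha\rho}(y-x)^{\alpha\hat\rho}}\le c(x)\quad\text{for almost every }x.
\]
If $V$ is finite, equality holds for $\xi_*$ at almost every $x$ with $\gamma_*(x)>x$.
\end{cor}

\begin{proof}
Combine Corollaries \ref{c:stable} and \ref{c:dd}. Where $\xi(y)=y$, the kernel is not locally integrable in $x$. The displayed inequality therefore forces these levels to be $\dd F$-null, as admissibility requires.
\end{proof}

In two classical problems the optimal draw-down has constant size. We solve both for every L\'evy process. Integrals against $\mu^0$ are read as $\infty$ when $X$ has unbounded variation.

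\begin{cor}\label{c:const}
\emph{(a)} Let $q=0$, $F(s)=s$ and let $c>0$ be constant. Then $\xi_*(s)=s-a_*$, where $a_*$ is the least $a\ge0$ with $\mu^a(\R)\le c$. If there is no such $a$, the value is infinite. Moreover, for $a>0$ and every stopping time $\tau$ with finite mean,
\begin{equation}\label{DS}
\E_0\bar X_\tau\le\int_0^ap^a(z)\,\dd z+\mu^a(\R)\,\E_0\tau,
\end{equation}
provided $\mu^a(\R)<\infty$.

\emph{(b)} \emph{(Russian option.)} Let $q>0$, $F(s)=\e^s$ and $c=0$. Then $\xi_*(s)=s-a_*$, where $a_*$ is the least $a\ge0$ with
\[
\int\e^{-z}\mu^a(\dd z)\le q.
\]
If there is no such $a$, the value is infinite. Otherwise equality holds at $a_*$ when $a_*>0$, and
\[
V(x,s)=\e^s+\int_s^\infty\e^yp^{a_*}(x-y+a_*)\,\dd y.
\]
\end{cor}

\begin{proof}
In (a) we have $V(x+h,s+h)=V(x,s)+h$, and in (b) we have $V(x+h,s+h)=\e^hV(x,s)$. So in both cases $\gamma_*(x)=x+a_*$ for some $a_*\in[0,\infty]$.

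Take $\gamma(x)=x+a$ with $a<\infty$. In (a), the left side of \eqref{ddeq} has the constant density $\mu^a(\R)$. In (b), it has density $\e^{x+a}\int\e^{-z}\mu^a(\dd z)$, while the right side has density $q\e^{x+a}$. If $a_*=\infty$, the flux vanishes, so the equality in Corollary \ref{c:dd} fails and the value is infinite. The remaining claims about $a_*$ and $V$ follow from that corollary and Theorem \ref{t:rep}. Inequality \eqref{DS} is $V(0,0)\le V_\gamma(0,0)$ for the cost $c=\mu^a(\R)$.
\end{proof}

For spectrally negative $X$, the equation in (b) reads $Z(a_*)=qW(a_*)$, in agreement with Avram et al.\ (2004).

Our last result is the stable analogue of the inequality $\E\bar B_\tau\le(\E\tau)^{1/2}$ of Dubins and Schwarz (1988) for Brownian motion $B$.

\begin{cor}
Let $X$ be strictly stable with index $\alpha\in(1,2)$, normalized as in Section 3. For every stopping time $\tau$ with finite mean,
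\begin{equation}\label{sharp}
\E_0\bar X_\tau\le\frac{\alpha}{\alpha-1}\,\rho^{1-1/\alpha}\left(\frac{\Gamma(\alpha)^2}{\Gamma(\alpha\rho)\Gamma(\alpha\hat\rho)}\right)^{1/\alpha}(\E_0\tau)^{1/\alpha}.
\end{equation}
Equality holds for $\tau_a:=\inf\{t:\bar X_t-X_t\ge a\}$, for every $a>0$.
\end{cor}

\begin{proof}
The Beta$(\alpha\hat\rho,\alpha\rho)$ law has mean $\hat\rho$, so $\int_0^ap^a(z)\dd z=\rho a$. By Corollary \ref{c:stable} and \eqref{DS},
\[
\E_0\bar X_\tau\le\rho a+K_0a^{1-\alpha}\E_0\tau\quad\text{for all }a>0.
\]
Minimizing over $a$ gives \eqref{sharp}.

Now fix $a>0$ and take $c=K_0a^{1-\alpha}$. Then $a_*=a$ in Corollary \ref{c:const}(a), and $V(0,0)=\rho a$. The time $\tau_a$ has finite mean because $\PP_0(X_1\le-a)>0$. Hence $\E_0\bar X_{\tau_a}<\infty$ by \eqref{sharp}, and $\tau_a$ is optimal by Theorem \ref{t:eq}(b). Thus
\[
\E_0\bar X_{\tau_a}=\rho a+K_0a^{1-\alpha}\E_0\tau_a,
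\]
which is at least the right side of \eqref{sharp}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAP} Asmussen, S., Avram, F. and Pistorius, M. (2004). Russian and American put options under exponential phase-type L\'evy models. \emph{Stochastic Process. Appl.} 109, 79--111.

\bibitem{AKP} Avram, F., Kyprianou, A. and Pistorius, M. (2004). Exit problems for spectrally negative L\'evy processes and applications to (Canadized) Russian options. \emph{Ann. Appl. Probab.} 14, 215--238.

\bibitem{BHR} Brown, H., Hobson, D. and Rogers, L.C.G. (2001). The maximum maximum of a martingale constrained by an intermediate law. \emph{Probab. Theory Related Fields} 119, 558--578.

\bibitem{CG} Chung, K.L. and Getoor, R. (1977). The condenser problem. \emph{Ann. Probab.} 5, 82--86.

\bibitem{DS} Dubins, L. and Schwarz, G. (1988). A sharp inequality for sub-martingales and stopping-times. \emph{Ast\'erisque} 157--158, 129--145.

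\bibitem{DSS} Dubins, L., Shepp, L. and Shiryaev, A. (1993). Optimal stopping rules and maximal inequalities for Bessel processes. \emph{Theory Probab. Appl.} 38, 226--261.

\bibitem{EO} Egami, M. and Oryu, T. (2015). An excursion-theoretic approach to regulator's bank reorganization problem. \emph{Oper. Res.} 63, 527--539.

\bibitem{G} Gapeev, P. (2007). Discounted optimal stopping for maxima of some jump-diffusion processes. \emph{J. Appl. Probab.} 44, 713--731.

\bibitem{GS} Guo, X. and Shepp, L. (2001). Some optimal stopping problems with nontrivial boundaries for pricing exotic options. \emph{J. Appl. Probab.} 38, 647--658.

\bibitem{K} Kyprianou, A. (2014). \emph{Fluctuations of L\'evy Processes with Applications}, 2nd ed. Springer.

\bibitem{KO} Kyprianou, A. and Ott, C. (2014). A capped optimal stopping problem for the maximum process. \emph{Acta Appl. Math.} 129, 147--174.

\bibitem{KP} Kyprianou, A. and Pardo, J.C. (2022). \emph{Stable L\'evy Processes via Lamperti-Type Representations}. Cambridge University Press.

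\bibitem{LVZ} Li, B., Vu, N.L. and Zhou, X. (2019). Exit problems for general draw-down times of spectrally negative L\'evy processes. \emph{J. Appl. Probab.} 56, 441--457.

\bibitem{Ob} Ob\l\'oj, J. (2007). The maximality principle revisited: on certain optimal stopping problems. \emph{S\'eminaire de Probabilit\'es XL}, 309--328.

\bibitem{Ott} Ott, C. (2013). Optimal stopping problems for the maximum process with upper and lower caps. \emph{Ann. Appl. Probab.} 23, 2327--2356.

\bibitem{Ped} Pedersen, J.L. (2000). Discounted optimal stopping problems for the maximum process. \emph{J. Appl. Probab.} 37, 972--983.

\bibitem{Pes} Peskir, G. (1998). Optimal stopping of the maximum process: the maximality principle. \emph{Ann. Probab.} 26, 1614--1640.

\bibitem{PS} Peskir, G. and Shiryaev, A. (2006). \emph{Optimal Stopping and Free-Boundary Problems}. Birkh\"auser.

\bibitem{R} Rogozin, B. (1972). The distribution of the first hit for stable and asymptotically stable walks on an interval. \emph{Theory Probab. Appl.} 17, 332--338.

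\bibitem{SS} Shepp, L. and Shiryaev, A. (1993). The Russian option: reduced regret. \emph{Ann. Appl. Probab.} 3, 631--640.

\bibitem{WZ} Wang, W. and Zhou, X. (2019). Draw-down Parisian ruin for spectrally negative L\'evy process. arXiv preprint.

\end{thebibliography}

\end{document}
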